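\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dd}{\mathfrak{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\covol}{covol}
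\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[Root discriminants and universality under field extensions]{Root discriminants and universality of definite lattices under field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifting problem for positive definite quadratic lattices along an extension $E/F$ of totally real fields, with no restriction on the degree or the rank. We prove that the least $m$ for which some $\OO_F$-lattice represents all totally positive multiples of $m$ in $E$ lies between $\rd(E)^{1/2-\eps}$ and $\rd(E)^{4}$, up to constants independent of $E$. Thus the weak lifting problem is solvable over a family of fields exactly when their root discriminants are bounded. Moreover, for $n\ge 8$, some $\OO_F$-lattice is $n$-universal over $E$ if and only if $E/F$ is unramified. In particular, there is a real quadratic field from which universality lifts to infinitely many totally real fields. This answers a question of Kala and Yatsyna.
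\end{abstract}
\maketitle

\section{Introduction}

Lagrange's four square theorem has an analogue over $\Q(\sqrt5)$, where Maass \cite{Maass} showed that three squares suffice. Siegel \cite{Siegel45} proved that there are no further totally real examples.

\begin{Thm}[Siegel Theorem]
Let $E$ be a totally real number field. If every totally positive integer of $E$ is a sum of squares in $\OO_E$, then $E=\Q$ or $\Q(\sqrt5)$.
\end{Thm}

More generally, the \emph{lifting problem} asks when a quadratic lattice defined over a number field $F$ is universal over an extension $E$. For indefinite lattices, the behaviour under field extensions can be studied locally. In this way He \cite{He} proved the arithmetic Springer theorem, and determined when a lattice over a local field is $n$-universal over a given extension. For definite lattices local methods are not sufficient, and Springer's theorem itself fails \cite{DKKY}.

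In the definite case with $F=\Q$, the problem has been solved in degrees at most five by Kala and Yatsyna \cite{KY1,KY3} and Kim and Lee \cite{KL}. Kala and Yatsyna \cite{KY2} also considered the \emph{weak lifting problem}, in which only the totally positive multiples of a fixed integer $m$ have to be represented. They showed that a given $\OO_F$-lattice does so over only finitely many fields of a given degree. For $m=1$, Kala, Kim and Lee \cite{KKL} removed the dependence on the lattice. These general finiteness theorems rest on bounding the conjugates of a set of generators of $E$, and so they need the degree to be fixed. In \cite[\S1]{KY1} it was asked whether some $F$ has infinitely many totally real extensions admitting a universal form with coefficients in $\OO_F$, and the lifting problem for representations of higher rank was proposed. In \cite[\S1]{KKL}, finiteness without any restriction on the degree was raised as a possibility.

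In this paper we treat all degrees and all ranks at once. From now on, all number fields are totally real, and all quadratic lattices are totally positive definite and \emph{integral}, that is, their quadratic maps take integral values.

\begin{defn}\label{defn:m}
Let $E/F$ be an extension of totally real number fields, and let $\OO_E^+$ be the set of totally positive integers of $E$.
\begin{enumerate}[label=\rm(\roman*)]
\item We denote by $m(E/F)$ the least positive integer $m$ for which there is an $\OO_F$-lattice $L$ such that $L\otimes_{\OO_F}\OO_E$ represents every element of $m\OO_E^+$.
\item An $\OO_F$-lattice $L$ is \emph{$n$-universal over $E$} if $L\otimes_{\OO_F}\OO_E$ represents every $\OO_E$-lattice of rank $n$.
\end{enumerate}
\end{defn}

So universality lifts from $F$ to $E$ precisely when $m(E/F)=1$. Write $\Delta_E$ for the discriminant of $E$ and $\rd(E)=\Delta_E^{1/[E:\Q]}$ for its root discriminant. Our main result shows that $m(E/F)$ is governed by $\rd(E)$.

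\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $c_\eps>0$, depending only on $\eps$, such that
\[
c_\eps\,\Delta_F^{-1}\rd(E)^{1/2-\eps}\le m(E/F)\le 10^{9}\rd(E)^{4}
\]
for every extension $E/F$ of totally real number fields.
\end{thm}

This settles the weak lifting problem for arbitrary families of fields.

\begin{cor}\label{cor:family}
Fix $F$, and let $\mathcal{E}$ be any set of totally real finite extensions of $F$. The following conditions are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a positive integer $m$ such that, for each $E\in\mathcal{E}$, some $\OO_F$-lattice represents all of $m\OO_E^+$ over $E$.
\item The root discriminants of the fields in $\mathcal{E}$ are bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (i) holds if and only if $m(E/F)$ is bounded on $\mathcal{E}$, since we may pass to a common multiple. Now apply Theorem \ref{thm:main}.
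\end{proof}

\begin{re}
(i) The proof gives a quantitative Siegel Theorem (cf.\ Theorem \ref{thm:lower}): if every element of $m\OO_E^+$ is a sum of any number of integral squares, then $\rd(E)\le C_\eps m^{2+\eps}$, whatever the degree of $E$.

(ii) By Hermite's theorem, Theorem \ref{thm:main} contains the finiteness theorems of \cite{KY2,KKL} quoted above. It also gives finiteness in families of unbounded degree. For example, an abelian field $E$ has conductor at most $\rd(E)^2$ by the conductor-discriminant formula. So, for given $F$ and $m$, only finitely many abelian number fields $E\supseteq F$ satisfy $m(E/F)\le m$.
\end{re}

For representations of higher rank we obtain an exact criterion.

\begin{thm}\label{thm:n-universal}
Let $E/F$ be an extension of totally real number fields.
\begin{enumerate}[label=\rm(\roman*)]
\item If $E/F$ is unramified, then for every $n\ge1$ there is a free $\OO_F$-lattice that is $n$-universal over $E$.
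\item If some $\OO_F$-lattice is $n$-universal over $E$ and $n\ge 8$, then $E/F$ is unramified.
\end{enumerate}
\end{thm}

Hence the question of Kala and Yatsyna has an affirmative answer, and the restriction on the degree in \cite[Theorem 1.1]{KKL} cannot be removed.

\begin{cor}\label{cor:tower}
Let $F=\Q(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})$. Then infinitely many totally real number fields $E\supseteq F$ admit a universal quadratic form with coefficients in $\OO_F$.
\end{cor}

\begin{proof}
By the theorem of Golod and Shafarevich, the Hilbert class field tower of $F$ is infinite \cite{Roquette}. Its members are totally real and unramified over $F$, so Theorem \ref{thm:n-universal}(i) applies.
\end{proof}

\begin{re}
Theorem \ref{thm:n-universal}(ii) is false for $n=1$ by Maass's theorem, and we do not know whether it holds for $2\le n\le 7$. We do not determine the best exponents in Theorem \ref{thm:main}. Nor do we classify the fields with $m(E/\Q)=1$; for these we obtain an absolute bound on the root discriminant.
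\end{re}

The upper bound in Theorem \ref{thm:main} and Theorem \ref{thm:n-universal}(i) come from the classical transfer of a lattice by the trace (cf.\ \cite{Bayer}). The main work is the lower bound. Its starting point is the observation, exploited in \cite{KY2}, that a representation of $\alpha$ involves integers of size about $\sqrt\alpha$. To deduce a bound for $\rd(E)$ that does not involve the degree, we count integers instead of bounding generators. The proof reduces to three parts.

\begin{itemize}
\item[(L1)] If the inverse different has few elements of size $1/X$, then there are totally positive integers whose conjugates have any prescribed sizes above a threshold. At most places this threshold is roughly $X$ (Lemma \ref{lem:positive}).
\item[(L2)] If $m\alpha$ is represented by a $\Z$-lattice of any rank, then there is an integer whose conjugates are mostly comparable to those of $\sqrt{m\alpha}$ (Lemma \ref{lem:root}).
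\item[(L3)] If a lattice in $\R^d$ has vectors with all prescribed coordinate sizes above a threshold, then its number of points in a box grows almost as fast as the volume (Theorem \ref{thm:growth}).
\end{itemize}

By Poisson summation, (L3) returns the hypothesis of (L1) with $X$ replaced by $\sqrt{mX}$. Iterating, we bring $X$ down to about $m$, and this bounds $\rd(E)$. Part (L1) uses the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT,GMT}. Part (L2) uses the bound for covering radii of stable lattices which follows from Regev and Stephens-Davidowitz \cite{RSD} and Klartag and Lehec \cite{KlLe}. Part (L3) is proved by an entropy argument.

The paper is organized as follows. Section \ref{sec:boxes} collects estimates for lattice points in boxes. In Section \ref{sec:transfer} we construct liftings by transfer. We prove (L3) in Section \ref{sec:growth}, Theorem \ref{thm:main} in Section \ref{sec:rd}, and Theorem \ref{thm:n-universal} in Section \ref{sec:n-universal}.

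\medskip
\noindent\textbf{Arithmetic settings}

Notation for quadratic lattices follows \cite{OM}. We write $Q$ for the quadratic map, $B$ for the bilinear form with $B(x,x)=Q(x)$, and $\mathfrak{n}(L)$ for the norm ideal of $L$. For an $\OO_F$-lattice $L$ put $L_E\coloneqq L\otimes_{\OO_F}\OO_E$. An element of $\OO_E^+$ is \emph{$\Z$-representable} if it is represented by $L_E$ for some $\Z$-lattice $L$. We denote by $\dd_{E/F}$ the different, and put $\dd_E=\dd_{E/\Q}$. The root lattice $\mathbf{E}_8$ is scaled so that its roots satisfy $Q(x)=1$.

If $E$ has degree $d$, we embed it in $\R^d$ by its real embeddings and write $x_1,\dots,x_d$ for the conjugates of $x\in E$. Then $\OO_E$ has covolume $\Delta_E^{1/2}$, and the dual of a fractional ideal $\mathfrak{a}$ is $\mathfrak{a}^{-1}\dd_E^{-1}$.

\medskip
\noindent\textbf{Euclidean settings}

Put $[d]=\{1,\dots,d\}$. Inequalities, positive parts $u^+$ and floors $\lfloor u\rfloor$ of vectors are taken coordinatewise, and a real number $t$ also stands for the vector $(t,\dots,t)$. We write $\|\cdot\|$ for the Euclidean norm, $\mathbf{1}_A$ for the indicator vector of $A\subseteq[d]$, and $\overline{u}=d^{-1}\sum_i u_i$. A lattice $\Lambda$ in $\R^d$ always has full rank, and $\Lambda^*$ is its dual. No integrality is assumed for such lattices. For $u\in\R^d$ put
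\[
\BB(u)\coloneqq\{x\in\R^d : |x_i|\le e^{u_i}\text{ for all }i\},\qquad
h_\Lambda(u)\coloneqq\frac1d\log|\Lambda\cap\BB(u)|\ge0.
\]
No constant in this paper depends on $d$.

\section{Lattice points in boxes}\label{sec:boxes}

Throughout this section, $\Lambda$ is a lattice in $\R^d$. The function
\[
f_u(x)=\prod_i\bigl(1-e^{-u_i}|x_i|\bigr)^+
\]
is supported on $\BB(u)$. For $c\in\R^d$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{x\in\Lambda}f_u(x+c)=\frac{e^{d\overline{u}}}{\covol\Lambda}\sum_{\nu\in\Lambda^*}\cos(2\pi\,\nu\cdot c)\prod_i\left(\frac{\sin(\pi e^{u_i}\nu_i)}{\pi e^{u_i}\nu_i}\right)^2 .
\end{equation}
The series converges absolutely, because the left side is a continuous periodic function of $c$ with nonnegative Fourier coefficients.

\begin{lem}\label{lem:box}
Let $u,v\in\R^d$.
\begin{enumerate}[label=\rm(\roman*)]
\item $h_\Lambda(v)\le h_\Lambda(u)+\overline{(v-u)^+}+\log3$.
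\item $\bigl|h_\Lambda(u)-h_{\Lambda^*}(-u)-\overline{u}+d^{-1}\log\covol\Lambda\bigr|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cut the $i$-th side of $\BB(v)$ into $\lceil2e^{v_i-u_i}\rceil\le3e^{(v_i-u_i)^+}$ intervals of length at most $e^{u_i}$. The difference of two points in the same cell lies in $\BB(u)$, so each cell contains at most $|\Lambda\cap\BB(u)|$ lattice points.

(ii) Apply \eqref{eq:poisson} with $c=0$ and with $u-\log2$ in place of $u$. The left side is at most $|\Lambda\cap\BB(u)|$. All terms on the right are nonnegative, and the product is at least $(4/\pi^2)^d$ for $\nu\in\BB(-u)$. Hence
\[
h_\Lambda(u)\ge h_{\Lambda^*}(-u)+\overline{u}-d^{-1}\log\covol\Lambda-\log(\pi^2/2).
\]
Replacing $(\Lambda,u)$ by $(\Lambda^*,-u)$ gives the opposite bound, and $\log(\pi^2/2)<2$.
\end{proof}

For $u,\nu\in\R^d$, put
\[
g_u(\nu)\coloneqq\sum_i\log^+(e^{u_i}|\nu_i|),\qquad\text{where }\log^+t=\log\max\{1,t\}.
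\]

\begin{lem}\label{lem:cover}
If $g_u(\nu)\ge8d$ for every nonzero $\nu\in\Lambda^*$, then every translate of $\BB(u)$ meets $\Lambda$.
\end{lem}

\begin{proof}
The product in \eqref{eq:poisson} is at most $e^{-2g_u(\nu)}$, so it suffices to show that $\sum_{\nu\ne0}e^{-2g_u(\nu)}<1$. Group the vectors $\nu$ according to the integers $k_i=\lceil\log^+(e^{u_i}|\nu_i|)\rceil$, and write $|k|=\sum_ik_i$. The hypothesis gives $h_{\Lambda^*}(-u)=0$. So, by Lemma \ref{lem:box}(i), the group indexed by $k$ has at most $3^de^{|k|}$ members. Each nonzero member satisfies $2g_u(\nu)\ge4d+\frac32(|k|-d)$. Therefore
\[
\sum_{\nu\ne0}e^{-2g_u(\nu)}\le3^de^{-5d/2}\sum_{k\in\Z_{\ge0}^d}e^{-|k|/2}=\left(\frac{3e^{-5/2}}{1-e^{-1/2}}\right)^d<1.\qedhere
\]
\end{proof}

We need the weak polynomial Freiman--Ruzsa theorem over $\Z$. It is \cite[Theorem 1.3]{GGMT}, whose proof uses the reduction in \cite{GMT}.

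\begin{thm}\label{thm:PFR}
There is an absolute constant $C_1$ with the following property. If $S\subseteq\Z^d$ is finite and nonempty and $|S+S|\le K|S|$, then some $S'\subseteq S$ with $|S'|\ge K^{-C_1}|S|$ lies in an affine subspace of dimension at most $C_1\log K$.
\end{thm}

\begin{lem}\label{lem:patterns}
For every $\eta>0$ there is $\kappa_0>0$ with the following property. Suppose that $T\ge1$ and $h_\Lambda(u+T)\le\kappa_0T$, and let $c>0$. Then there are at most $e^{\eta d}$ distinct sets $\{i:|x_i|>c\}$ with $x\in\Lambda\cap\BB(u)$.
\end{lem}

\begin{proof}
Put $S_j=\Lambda\cap2^j\BB(u)$ and $j_0=\lfloor T/\log2\rfloor\ge T/2$. Since $|S_0|\ge1$ and $|S_{j_0}|\le e^{\kappa_0Td}$, there is $j<j_0$ with $|S_{j+1}|\le K|S_j|$, where $K=e^{2\kappa_0d}$. Then $S=S_j$ contains $S_0$ and satisfies $|S+S|\le K|S|$.

Take $S'$ as in Theorem \ref{thm:PFR}, and a maximal set $X\subseteq S$ such that the sets $x+S'$, $x\in X$, are disjoint. Then $|X|\le K^{C_1+1}$ and $S\subseteq X+S'-S'$. So $S$ is covered by at most $K^{C_1+1}$ affine subspaces of dimension at most $\beta d$, where $\beta=2C_1\kappa_0$. We may assume $\beta\le1$. By the usual bound for the regions of a hyperplane arrangement, on each of these subspaces the $2d$ inequalities $\pm x_i>c$ have at most
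\[
\sum_{l\le\beta d}\binom{2d}{l}\le(2e/\beta)^{\beta d}
\]
patterns of truth values. The total is at most $e^{\eta d}$ when $\kappa_0$ is small in terms of $\eta$.
\end{proof}

\section{Liftings by transfer}\label{sec:transfer}

In this section, $E/F$ is an extension of totally real number fields. We first recall a standard fact.

\begin{lem}\label{lem:exist}
For every $n\ge1$, some $\OO_E$-lattice represents all $\OO_E$-lattices of rank $n$.
\end{lem}

\begin{proof}
Let $V$ be the space given by the sum of $n+3$ squares over $E$. By the Hasse--Minkowski theorem, $V$ represents every totally positive definite space of dimension $n$. Hence every $\OO_E$-lattice of rank $n$ embeds in an $\OO_E$-maximal lattice on $V$ \cite[82:18]{OM}. These maximal lattices form one genus \cite[91:2]{OM}, which has finitely many classes. The orthogonal sum of representatives of the classes is as required.
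\end{proof}

\begin{prop}\label{prop:transfer}
Let $M$ be an $\OO_E$-lattice with $\mathfrak{n}(M)\subseteq\dd_{E/F}$. Let $L$ be the $\OO_F$-module $\dd_{E/F}^{-1}M$ with the quadratic map $\Tr_{E/F}\circ\, Q$. Then $L$ is an $\OO_F$-lattice of rank $[E:F]\rank M$, and $L_E$ represents $M$.
\end{prop}

\begin{proof}
Write $\dd=\dd_{E/F}$ and $\Tr=\Tr_{E/F}$. Clearly $L$ is totally positive definite. It is integral because $Q(\dd^{-1}M)\subseteq\dd^{-2}\mathfrak{n}(M)\subseteq\dd^{-1}$.

Let $(\omega_j)$ be an $F$-basis of $E$ and $(\omega_j^*)$ its dual basis for the trace form. The tensor $\sum_j\omega_j^*\otimes\omega_j$ does not depend on the basis. Choosing an integral basis locally at each prime of $F$, we see that it lies in $\dd^{-1}\otimes_{\OO_F}\OO_E$. So
\[
\varphi(x)=\sum_j\omega_j^*x\otimes\omega_j
\]
defines a map $M\to L_E$. For $a\in\OO_E$ we have
\[
\varphi(ax)=\sum_{j,k}\Tr(a\omega_j^*\omega_k)\,\omega_k^*x\otimes\omega_j=\sum_k\omega_k^*x\otimes a\omega_k,
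\]
so $\varphi$ is $\OO_E$-linear. Also $\sum_k\omega_k^*\omega_k=1$, since $\sum_k\Tr(a\omega_k\omega_k^*)=\Tr(a)$ for all $a\in E$. Hence the quadratic map of $L_E$ takes at $\varphi(x)$ the value
\[
\sum_{j,k}\Tr\bigl(\omega_j^*\omega_k^*Q(x)\bigr)\omega_j\omega_k=\sum_k\omega_k^*Q(x)\omega_k=Q(x).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
Let $d=[E:\Q]$. There is a $\Z$-lattice $L$ such that $L_E$ represents every $\alpha\in\OO_E^+$ with $N_{E/\Q}(\alpha)^{1/d}\ge81e^{16}\rd(E)^4$.
\end{prop}

\begin{proof}
For every prime $p$, the lattice $\mathbf{E}_8\otimes\Z_p$ contains a plane with quadratic map $XY$. So, by the Chinese remainder theorem, there is $x\in(\mathbf{E}_8)_E$ with $Q(x)\equiv\alpha\pmod{\dd_E}$. Write $x=\sum_{j=1}^8a^{(j)}r_j$, where $r_1,\dots,r_8$ is a basis of roots and $a^{(j)}\in\OO_E$.

Put $u_i=\log(\sqrt{\alpha_i}/9)$. The dual of $\dd_E$ is $\dd_E^{-2}$, and every nonzero $\nu\in\dd_E^{-2}$ satisfies
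\[
g_u(\nu)\ge d\overline{u}+\log|N_{E/\Q}(\nu)|\ge d\bigl(\overline{u}-2\log\rd(E)\bigr)\ge8d.
\]
By Lemma \ref{lem:cover}, we may change each $a^{(j)}$ modulo $\dd_E$ so that it lies in $\BB(u)$. The triangle inequality then gives $Q(x)_i\le(8/9)^2\alpha_i$ for all $i$.

Thus $\beta=\alpha-Q(x)$ is a totally positive element of $\dd_E$. By Proposition \ref{prop:transfer} with $M=\langle\beta\rangle$, it is represented over $E$ by a $\Z$-lattice of rank $d$. So $\alpha$ is represented over $E$ by a $\Z$-lattice of rank $d+8$. By Lemma \ref{lem:exist}, one $\Z$-lattice $L$ represents all of these.
\end{proof}

\begin{cor}\label{cor:compare}
We have $m(E/\Q)\le10^9\rd(E)^4$ and
\[
m(E/F)\le m(E/\Q)\le\Delta_F\,m(E/F).
\]
\end{cor}

\begin{proof}
The first bound follows from Proposition \ref{prop:upper}, since $81e^{16}+1<10^9$. The inequality $m(E/F)\le m(E/\Q)$ follows by extending scalars from $\Z$ to $\OO_F$. Suppose that an $\OO_F$-lattice $M$ represents $m\OO_E^+$ over $E$. Scaling its quadratic map by $\Delta_F\in\dd_F$ gives a lattice $M'$ with $\mathfrak{n}(M')\subseteq\dd_F$. By Proposition \ref{prop:transfer} for $F/\Q$, there is a $\Z$-lattice $L$ such that $L_F$ represents $M'$. Then $L_E$ represents $\Delta_Fm\OO_E^+$.
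\end{proof}

\section{Growth of the number of lattice points}\label{sec:growth}

This section involves no arithmetic.

\begin{defn}\label{defn:shape}
Let $0<\theta<1$, $\Gamma\ge1$ and $v\in\R^d$. A vector $z\in\R^d$ has \emph{$(\theta,\Gamma)$-shape $v$} if $\sum_ie^{-2v_i}z_i^2\le\Gamma^2d$, and $|z_i|\ge e^{v_i}$ for all but at most $\theta d$ indices $i$.
\end{defn}

\begin{thm}\label{thm:growth}
Let $0<\delta<1$ and $\Gamma\ge1$. There are $t_0,T\ge1$, depending only on $\delta$ and $\Gamma$, with the following property. Let $u\in\R^d$, and let $\Lambda$ be a lattice in $\R^d$ which contains a vector of $(\delta/256,\Gamma)$-shape $v$ for every $v\ge u$. Then
\[
h_\Lambda(u+t+T)\ge h_\Lambda(u+t)+(1-\delta)T\qquad\text{for all }t\ge t_0.
\]
\end{thm}

We write $\HH$ for Shannon entropy and $\II$ for mutual information, with natural logarithms, and use their basic properties freely \cite{CT}. If $Y$ is a random vector in $\Z^k$ and $a\ge1$, comparison with the distribution proportional to $e^{-\|y\|^2/a^2}$ shows that
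\begin{equation}\label{eq:entropy}
\EE\|Y\|^2\le a^2k\quad\Longrightarrow\quad\HH(Y)\le k(\log a+3).
\end{equation}
For a real random variable $X$ put $\mathcal{Q}(X)=\sup_a\PP(a\le X\le a+\frac12)$. The Kolmogorov--Rogozin inequality \cite{Rogozin} states that, for independent $X_1,\dots,X_n$,
\begin{equation}\label{eq:KR}
\mathcal{Q}(X_1+\dots+X_n)\le C_2\Bigl(\sum_{k}\bigl(1-\mathcal{Q}(X_k)\bigr)\Bigr)^{-1/2},
\end{equation}
where $C_2$ is an absolute constant.

The next lemma finds many coordinates of a random vector, each of which is unpredictable even when the previous ones are known.

\begin{lem}\label{lem:select}
Let $n$ be an integer which is sufficiently large in terms of $\delta$ and $\Gamma$. Let $I\subseteq[d]$ with $|I|\ge\delta d/2$. Suppose that for every $J\subseteq I$ we are given $y(J)\in n^{-2}\Z^d$, supported on $J$, such that $\|y(J)\|^2\le\Gamma^2d$, and $|y(J)_i|\ge1$ for all but at most $\delta d/256$ indices $i\in J$.

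Let $y=y(J)$ for a uniformly random subset $J$ of $I$. Then there are distinct $i_1,\dots,i_s\in I$, with $s\ge\delta d/(768\log n)$, such that the following holds for each $l\le s$. With probability at least $1/2$, the conditional distribution of $y_{i_l}$ given $(y_{i_1},\dots,y_{i_{l-1}})$ satisfies $\mathcal{Q}\le7/8$.
\end{lem}

\begin{proof}
For $i\in I$, let $\xi_i$ be the indicator of $i\in J$. These are independent fair bits. Call $i\in I$ \emph{regular} if
\[
\EE\,y_i^2\le8\Gamma^2/\delta\qquad\text{and}\qquad\PP(\xi_i=1,\ |y_i|<1)\le1/32.
\]
The sums over $I$ of the two left sides are at most $2\Gamma^2|I|/\delta$ and $|I|/128$, respectively. So each condition fails for at most $|I|/4$ indices, and at least $|I|/2$ indices are regular. For regular $i$ and large $n$, \eqref{eq:entropy} applied to $n^2y_i$ gives $\HH(y_i)\le3\log n$.

Suppose that regular indices $i_1,\dots,i_{l-1}$ have been chosen, where $0\le l-1\le|I|/(384\log n)$. Put $Y=(y_{i_1},\dots,y_{i_{l-1}})$. Since the $\xi_i$ are independent,
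\[
\sum_{i\in I}\II(\xi_i;Y)\le\HH(Y)\le3(l-1)\log n\le|I|/128.
\]
At least $|I|/4$ regular indices are unused. Hence one of them, say $i$, satisfies $\II(\xi_i;Y)\le1/32$. Pinsker's inequality gives
\[
\EE\bigl(\PP(\xi_i=1\mid Y)-\tfrac12\bigr)^2\le1/64.
\]
Applying Markov's inequality twice, we find that with probability at least $1/2$,
\[
\tfrac14\le\PP(\xi_i=1\mid Y)\le\tfrac34\qquad\text{and}\qquad\PP(\xi_i=1,\ |y_i|<1\mid Y)\le\tfrac18.
\]
In that case $\PP(y_i=0\mid Y)\ge1/4$ and $\PP(|y_i|\ge1\mid Y)\ge1/8$. An interval of length $1/2$ cannot contain both $0$ and a number of absolute value at least $1$. So its conditional probability is at most $7/8$, and we take $i_l=i$.

This process yields more than $|I|/(384\log n)\ge\delta d/(768\log n)$ indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $n$ be large in terms of $\delta$ and $\Gamma$, and put
\[
p_0=768\,\delta^{-1}\log n,\qquad t_0=\log(\Gamma n^2),\qquad T=\log\bigl(2\Gamma\sqrt{p_0n}\bigr).
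\]
In this proof, $O(1)$ denotes a quantity bounded by an absolute constant. After rescaling the coordinates we may assume $u+t=0$. Then the hypothesis applies to every $v\ge-t_0$.

For $J\subseteq[d]$, choose $z(J)\in\Lambda$ of $(\delta/256,\Gamma)$-shape $v$, where $v_i=0$ for $i\in J$ and $v_i=-t_0$ otherwise. Define $y(J)_i$ by rounding $z(J)_i$ towards zero to a multiple of $n^{-2}$ if $i\in J$, and put $y(J)_i=0$ if $i\notin J$. The vectors $y(J)$ satisfy the hypotheses of Lemma \ref{lem:select}, and
\begin{equation}\label{eq:approx}
\|z(J)\|^2\le\Gamma^2d,\qquad\|z(J)-y(J)\|^2\le2d/n^4.
\end{equation}

Put $I_1=[d]$. As long as $|I_b|\ge\delta d/2$, apply Lemma \ref{lem:select} to $I_b$, and obtain $I_{b+1}$ from $I_b$ by deleting the selected indices. This stops after $p\le p_0$ rounds, by which time at least $(1-\delta/2)d$ indices have been selected. We order them as they were selected.

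For $b\le p$ and $k\le n$, take a uniformly random subset $J_{bk}\subseteq I_b$ and a uniformly random sign $\omega_{bk}$, all independent. Put
\[
Z=\sum_{b,k}\omega_{bk}\,z(J_{bk})\in\Lambda,\qquad W=\sum_{b,k}\omega_{bk}\,y(J_{bk}).
\]
By \eqref{eq:approx}, for large $n$,
\begin{equation}\label{eq:ZW}
\EE\|Z\|^2\le p_0n\Gamma^2d,\qquad\|Z-W\|\le\sqrt d.
\end{equation}

We claim that
\begin{equation}\label{eq:HW}
d^{-1}\HH(\lfloor W\rfloor)\ge\tfrac12(1-\delta/2)\log n-O(1).
\end{equation}
Let $i_1,\dots,i_s$ be the indices selected in round $b$, and let $i=i_l$. Let $\mathcal{F}$ consist of all the signs, all the sets $J_{b'k}$ with $b'\ne b$, and the coordinates $i_1,\dots,i_{l-1}$ of the vectors $y(J_{bk})$, $k\le n$. These last vectors vanish at the indices selected in earlier rounds. So $\mathcal{F}$ determines the coordinates of $W$ at all indices preceding $i$.

Given $\mathcal{F}$, the variable $W_i$ is a constant plus the sum of the $n$ independent variables $\omega_{bk}\,y(J_{bk})_i$. By Lemma \ref{lem:select}, each of their conditional distributions has $\mathcal{Q}\le7/8$ with probability at least $1/2$, independently for different $k$. By Chebyshev's inequality, with probability at least $1-4/n$ this happens for at least $n/4$ values of $k$. In that case \eqref{eq:KR} shows that each value of $\lfloor W_i\rfloor$ has conditional probability at most $2C_2\sqrt{32/n}$. Hence
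\[
\HH(\lfloor W_i\rfloor\mid\mathcal{F})\ge\tfrac12\log n-O(1).
\]
The chain rule over the selected indices now gives \eqref{eq:HW}.

Let $U$ be uniformly distributed on $\Lambda\cap\BB(0)$ and independent of the previous choices, and put $X=Z+U\in\Lambda$. Then $\HH(X\mid\lfloor W\rfloor)\ge\HH(U)=d\,h_\Lambda(0)$. By \eqref{eq:ZW} we have $\|\lfloor W\rfloor-\lfloor X\rfloor\|\le3\sqrt d$, so \eqref{eq:entropy} gives $\HH(\lfloor W\rfloor\mid X)\le5d$. Therefore
\begin{equation}\label{eq:HXlower}
\begin{split}
\HH(X)&=\HH(X\mid\lfloor W\rfloor)+\HH(\lfloor W\rfloor)-\HH(\lfloor W\rfloor\mid X)\\
&\ge d\,h_\Lambda(0)+\HH(\lfloor W\rfloor)-5d.
\end{split}
\end{equation}
On the other hand, $\EE\|X\|^2\le e^{2T}d$ by \eqref{eq:ZW}. So \eqref{eq:entropy} gives $\HH(\lfloor e^{-T}X\rfloor)\le4d$. A translate of $[0,e^T)^d$ contains at most $|\Lambda\cap\BB(T)|$ lattice points, and hence
\begin{equation}\label{eq:HXupper}
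\HH(X)\le d\,h_\Lambda(T)+4d.
\end{equation}
Combining \eqref{eq:HW}, \eqref{eq:HXlower} and \eqref{eq:HXupper}, we obtain
\[
h_\Lambda(T)-h_\Lambda(0)\ge\tfrac12(1-\delta/2)\log n-O(1).
\]
Since $T/\log n\to1/2$ as $n\to\infty$, the right side is at least $(1-\delta)T$ for large $n$.
\end{proof}

\section{Bounds on root discriminants}\label{sec:rd}

Throughout this section, $E$ is a totally real field of degree $d$. We prove the following strengthening of the lower bound in Theorem \ref{thm:main}, in which the representing lattice may depend on the element.

\begin{thm}\label{thm:lower}
For every $\eps>0$ there is $c>0$, depending only on $\eps$, with the following property. Let $m$ be a positive integer and $\tau\ge m$. Suppose that $m\alpha$ is $\Z$-representable for every $\alpha\in\OO_E$ whose conjugates are all at least $\tau$. Then $m\tau\ge c\rd(E)^{1-\eps}$.
\end{thm}

Put $R=\log\rd(E)$, and write
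\[
h(u)=h_{\OO_E}(u),\qquad h^*(u)=h_{\dd_E^{-1}}(-u).
\]
Thus $h$ is nondecreasing and $h^*$ is nonincreasing. Every nonzero $\nu\in\dd_E^{-1}$ satisfies
\begin{equation}\label{eq:liouville}
\sum_i\log|\nu_i|\ge-dR,
\end{equation}
so $h^*(u)=0$ whenever $\overline{u}>R$. By Lemma \ref{lem:box}(ii),
\begin{equation}\label{eq:RR}
|h(u)-h^*(u)-\overline{u}+R/2|\le2.
\end{equation}

We begin with (L1).

\begin{lem}\label{lem:positive}
For every $0<\delta<1$ there are $\kappa,R_0>0$ with the following property. Suppose that $R\ge R_0$, and that $s\ge0$ is a real number with $h^*(s)\le\kappa R$. Then there is $w\in\R^d$ with $w\ge s$ and $\overline{w}\le s+7\delta R$ such that, for every $v\ge w$, some $\alpha\in\OO_E$ satisfies
\[
e^{v_i}\le\alpha_i\le3e^{v_i}\qquad\text{for all }i.
\]
\end{lem}

\begin{proof}
We take $w=s+\delta R+3R\,\mathbf{1}_A$ for a suitable set $A\subseteq[d]$ with $|A|\le2\delta d$. The required inequalities define a translate of $\BB(v)$, and $g_v\ge g_w$. So, by Lemma \ref{lem:cover}, it suffices to arrange that $g_w(\nu)\ge8d$ for all nonzero $\nu\in\dd_E^{-1}$. This is automatic outside the set
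\[
\mathcal{N}=\{\nu\in\dd_E^{-1}\setminus\{0\} : g_{s+\delta R}(\nu)<8d\}.
\]
For $\nu\in\mathcal{N}$ put $P(\nu)=\{i:|\nu_i|>e^{-2R}\}$. By \eqref{eq:liouville} and $s\ge0$,
\[
-dR\le\sum_i\log|\nu_i|\le8d-2R\,(d-|P(\nu)|).
\]
Hence $|P(\nu)|\ge d/3$ if $R\ge24$.

We next count the sets $P(\nu)$. Put $\eta=\delta/72$ and $T=\delta R/2$. Let $\kappa_0$ be given by Lemma \ref{lem:patterns} for this $\eta$, and put $\kappa=\kappa_0\delta/4$. To $\nu\in\mathcal{N}$ attach the vector $k\in\Z_{\ge0}^d$ with
\[
k_i=\bigl\lfloor T^{-1}\log^+(e^{s+2T}|\nu_i|)\bigr\rfloor.
\]
Then $\overline{k}\le\beta\coloneqq8/T$ and $\nu\in\BB(-s-T+Tk)$. When $R$ is large, the number of such $k$ is at most $\beta^{-\beta d}(1-\beta)^{-d}\le e^{\eta d}$. For each of them, Lemma \ref{lem:box}(i) gives
\[
h_{\dd_E^{-1}}(-s+Tk)\le\kappa R+8+\log3\le\kappa_0T,
\]
again for large $R$. By Lemma \ref{lem:patterns}, each $k$ gives at most $e^{\eta d}-1$ sets $P(\nu)$, because the zero vector accounts for the empty set. So the number of sets $P(\nu)$, $\nu\in\mathcal{N}$, is at most $e^{\eta d}(e^{\eta d}-1)\le\eta d\,e^{2\eta d}$.

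Now put each index in $A$ independently with probability $\delta$. For a fixed set $P$ with $|P|\ge d/3$, Chernoff's inequality gives
\[
\PP(|A\cap P|\le\delta d/6)\le e^{-\delta d/24}=e^{-3\eta d}.
\]
The probability that this happens for some $P(\nu)$ is at most $\eta d\,e^{-\eta d}\le1/e$. Also $\PP(|A|>2\delta d)\le1/2$. Hence there is $A$ with $|A|\le2\delta d$ and $|A\cap P(\nu)|>\delta d/6$ for all $\nu\in\mathcal{N}$. Each $i\in A\cap P(\nu)$ contributes at least $R$ to $g_w(\nu)$. Thus $g_w(\nu)\ge\delta dR/6\ge8d$ for large $R$.
\end{proof}

For (L2) we need to round a real linear form to an integral one, with an error independent of the rank. A Euclidean lattice is \emph{stable} if it has covolume $1$ and each of its nonzero sublattices has covolume at least $1$ in its own span. Regev and Stephens-Davidowitz \cite[\S6]{RSD} proved that the covering radius of a stable lattice of rank $r$ is $O(L_r\sqrt r)$, where $L_r$ is the slicing constant in dimension $r$. Klartag and Lehec \cite{KlLe} proved that $\sup_rL_r<\infty$. Together these give the following statement.

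\begin{thm}\label{thm:stable}
There is an absolute constant $C_3$ such that every stable lattice of rank $r$ has covering radius at most $C_3\sqrt r$.
\end{thm}

We combine this with the canonical filtration (cf.\ \cite{Grayson} and \cite[\S2]{RSD}), as is done for covering radii in \cite{RSD}.

\begin{lem}\label{lem:round}
Let $L$ be a lattice in a Euclidean space $V$ with $\langle L,L\rangle\subseteq\Z$. Let $q$ be a positive definite quadratic form on $V$ with eigenvalues $q_1\ge\dots\ge q_r$. Then for every $g\in V$ there is $\lambda\in L^*$ with
\[
q(\lambda-g)\le C_3^2(q_1+\dots+q_r).
\]
\end{lem}

\begin{proof}
Let $0=\Lambda_0\subset\dots\subset\Lambda_s=L^*$ be the canonical filtration of $L^*$ with respect to $q$. Thus $\Lambda_j/\Lambda_{j-1}$, with the quotient metric, is a stable lattice of rank $n_j$ dilated by a factor $a_j$, and $a_1<\dots<a_s$. Rounding successively in these quotients and using Theorem \ref{thm:stable}, we find $\lambda\in L^*$ with $q(\lambda-g)\le C_3^2\sum_jn_ja_j^2$. List the numbers $a_j^2$, with multiplicities $n_j$, as $b_1\ge\dots\ge b_r$. It remains to show that $\sum b_l\le\sum q_l$.

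Let $0\le j<s$ and $k=n_{j+1}+\dots+n_s$. Then $b_1\cdots b_k$ is the squared covolume of $L^*/\Lambda_j$ with respect to $q$. The dual of this quotient is the annihilator $M$ of $\Lambda_j$ in $L$, equipped with the form dual to $q$. Since $\langle M,M\rangle\subseteq\Z$, the lattice $M$ has covolume at least $1$ for the original inner product. The form dual to $q$ has eigenvalues $1/q_l$, so for this form $M$ has squared covolume at least $(q_1\cdots q_k)^{-1}$. Therefore
\begin{equation}\label{eq:major}
\sum_{l\le k}\log b_l\le\sum_{l\le k}\log q_l.
\end{equation}
This also holds for $k=0$. Between two consecutive values of $k$ considered so far, the left side of \eqref{eq:major} is linear in $k$ and the right side is concave. So \eqref{eq:major} holds for all $k\le r$. Weyl's majorization inequality \cite{Weyl}, for the increasing convex function $\exp$, gives $\sum b_l\le\sum q_l$.
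\end{proof}

\begin{lem}\label{lem:root}
For every $0<\theta<1$ there is $\Gamma_0\ge1$, depending only on $\theta$, with the following property. If $\alpha\in\OO_E^+$ is $\Z$-representable, then some $z\in\OO_E$ satisfies $\sum_iz_i^2/\alpha_i\le\Gamma_0^2d$, and $z_i^2\ge\alpha_i$ for all but at most $\theta d$ indices $i$.
\end{lem}

\begin{proof}
Write $\alpha=Q(x)$ with $x\in L_E$, where $L$ is a $\Z$-lattice of rank $r$. Give $V=L\otimes\R$ the inner product $2B$, so that $\langle L,L\rangle\subseteq\Z$. The image of $x$ in $V$ under the $i$-th embedding is $\sqrt{2\alpha_i}\,y_i$ for a unit vector $y_i$. For $\lambda\in L^*$, the element $z=\langle\lambda,x\rangle$ lies in $\OO_E$, and
\begin{equation}\label{eq:z}
z_i^2/\alpha_i=2\langle\lambda,y_i\rangle^2.
\end{equation}
Consider the positive definite form
\[
q(\lambda)=\sum_{i=1}^d\langle\lambda,y_i\rangle^2+\frac dr\langle\lambda,\lambda\rangle,
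\]
which has trace $2d$. For a standard Gaussian vector $g\in V$ we have $\EE\,q(g)=2d$ and $\PP(|\langle g,y_i\rangle|\le\theta/8)\le\theta/8$. By Markov's inequality we can fix $g$ such that $q(g)\le4d$, and $|\langle g,y_i\rangle|>\theta/8$ for all but at most $\theta d/2$ indices.

Choose $a\ge16/\theta$, depending only on $\theta$, with $512C_3^2/(a\theta)^2\le\theta/2$. By Lemma \ref{lem:round} there is $\lambda\in L^*$ with $q(\lambda-ag)\le2C_3^2d$. So $|\langle\lambda-ag,y_i\rangle|\le a\theta/16$ for all but at most $\theta d/2$ indices. Outside the two exceptional sets, $|\langle\lambda,y_i\rangle|\ge a\theta/16\ge1$. Also $q(\lambda)\le(2a+\sqrt2C_3)^2d$. The lemma now follows from \eqref{eq:z}.
\end{proof}

We can now combine (L1), (L2) and (L3).

\begin{lem}\label{lem:halve}
For every $0<\eps<1$ there are $\kappa,R_0>0$, depending only on $\eps$, with the following property. Let $m$ and $\tau$ be as in Theorem \ref{thm:lower}. If $R\ge R_0$, $s\ge\log\tau$ and $h^*(s)\le\kappa R$, then
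\[
h^*\Bigl(\frac{s+\log m}{2}\Bigr)\le\eps R.
\]
\end{lem}

\begin{proof}
Put $\delta=\eps/10$, and let $\kappa$ and $w$ be given by Lemma \ref{lem:positive}. Put
\[
s'=\frac{s+\log m}{2},\qquad u=\frac{w+\log m}{2}.
\]
Then $u\ge s'\ge0$ and $\overline{u}\le s'+4\delta R$.

Let $v\ge u$. Since $2v-\log m\ge w$, there is $\alpha\in\OO_E$ with $e^{2v_i}\le m\alpha_i\le3e^{2v_i}$ for all $i$. Its conjugates are at least $e^s\ge\tau$, so $m\alpha$ is $\Z$-representable. Applying Lemma \ref{lem:root} to $m\alpha$ with $\theta=\delta/256$, we find an element of $\OO_E$ of $(\delta/256,\sqrt3\,\Gamma_0)$-shape $v$. Hence Theorem \ref{thm:growth} applies to $\OO_E$ and $u$, with $t_0$ and $T$ depending only on $\eps$.

We may assume $R\ge t_0$. Let $j$ be the least integer with $t\coloneqq t_0+jT>R$. Then $0<jT\le R+T$ and $h^*(u+t)=0$. By Theorem \ref{thm:growth}, used $j$ times, and by \eqref{eq:RR},
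\begin{align*}
h(s')\le h(u+t_0)&\le h(u+t)-(1-\delta)jT\\
&\le\overline{u}+t_0+\delta jT-R/2+2.
\end{align*}
Using \eqref{eq:RR} once more, we obtain
\[
h^*(s')\le h(s')-s'+R/2+2\le5\delta R+t_0+T+4.
\]
This is at most $\eps R$ when $R$ is large in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $\eps<1$. Fix $j\ge1$ with $2^{1-j}\le\eps/4$, and put $\eps_j=\eps/4$. For $l=j,\dots,1$ in turn, choose $0<\eps_{l-1}<1$ not exceeding the constant $\kappa$ that Lemma \ref{lem:halve} attaches to $\eps_l$. By decreasing $c$, we may assume that $R$ exceeds the $j$ corresponding constants $R_0$.

Put $s_l=\log\tau+2^{1-l}R$. We have $h^*(s_0)=0$. If $l<j$ and $h^*(s_l)\le\eps_lR$, then Lemma \ref{lem:halve} gives
\begin{equation}\label{eq:step}
h^*\bigl(\tfrac12\log(m\tau)+2^{-l}R\bigr)\le\eps_{l+1}R.
\end{equation}
Since $m\le\tau$ and $h^*$ is nonincreasing, it follows that $h^*(s_{l+1})\le\eps_{l+1}R$. By induction, \eqref{eq:step} holds for $l=j-1$. As $h\ge0$, \eqref{eq:RR} then gives
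\[
R/2\le\tfrac12\log(m\tau)+2^{1-j}R+\eps_jR+2.
\]
Therefore $\log(m\tau)\ge(1-\eps)R-4$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:lower} with $m=\tau=m(E/\Q)$ and with $2\eps$ in place of $\eps$. This gives $m(E/\Q)\ge c_\eps\rd(E)^{1/2-\eps}$. Both inequalities now follow from Corollary \ref{cor:compare}.
\end{proof}

\section{Liftings of $n$-universality}\label{sec:n-universal}

For a totally real field $E$ of degree $d$, put $\mathcal{G}_E=\gen((\mathbf{E}_8)_E)$ and $\mass(E)=\sum_N|O(N)|^{-1}$, where $N$ runs over the classes in $\mathcal{G}_E$. Siegel's mass formula \cite{Siegel37} (see also \cite{GHY}) and the functional equation of $\zeta_E$ give
\begin{equation}\label{eq:mass}
\mass(E)=2^{-4d}\bigl|\zeta_E(-1)\zeta_E(-3)^2\zeta_E(-5)\bigr|=\gamma^{d}\,\Delta_E^{14}\,Z_E.
\end{equation}
Here $Z_E=\zeta_E(2)\zeta_E(4)^2\zeta_E(6)$ and $\gamma=(696729600\,Z_\Q)^{-1}$. Comparing Euler products, we have $1<Z_E\le Z_\Q^d<2^d$. In particular $5^{14}\gamma>2$.

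\begin{lem}\label{lem:mass}
If $E_0$ is a proper subfield of $E$, then $\mass(E)>\mass(E_0)$.
\end{lem}

\begin{proof}
If $d\le3$, then $E_0=\Q$. The least discriminants in degrees $2$ and $3$ are $5$ and $49$, so $\Delta_E\ge5^{d-1}$. By \eqref{eq:mass},
\[
\mass(E)>\gamma(5^{14}\gamma)^{d-1}>2\gamma>\mass(\Q).
\]
If $d\ge4$, then $\rd(E)>5$ by the discriminant bounds for totally real fields \cite{Odlyzko}. So $a\coloneqq\gamma\rd(E)^{14}>2$. Put $d_0=[E_0:\Q]\le d/2$. Since $\rd(E_0)\le\rd(E)$, \eqref{eq:mass} gives
\[
\mass(E)>a^d\ge a^{2d_0}>(2a)^{d_0}>\mass(E_0).\qedhere
\]
\end{proof}

The action of inertia groups on indecomposable components in the next proof is familiar from Kitaoka's study of scalar extensions (cf.\ \cite[Chap.~7]{Kitaoka}).

\begin{lem}\label{lem:descent}
Let $E_0$ be the largest subfield of $E$ that contains $F$ and is unramified over $F$. Let $L$ be an $\OO_F$-lattice, and suppose that $L_E$ represents $N\in\mathcal{G}_E$. Then $N\cong(N_0)_E$ for some $N_0\in\mathcal{G}_{E_0}$.
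\end{lem}

\begin{proof}
Assume $N\subseteq L_E$. Let $\Omega$ be the Galois closure of $E/F$, which is totally real. The group $\Gal(\Omega/E_0)$ is generated by $\Gal(\Omega/E)$ and the inertia groups of $\Omega/F$.

The form $2B$ is integral on $L_E$ and unimodular on $N$. So $N$ is an orthogonal summand of $L_E$ \cite[82:15]{OM}, and $N_\Omega$ is an orthogonal summand of $L_\Omega$. By Eichler's theorem \cite[105:1]{OM}, $L_\Omega$ has a unique splitting $L_1\perp\dots\perp L_t$ into indecomposable lattices. Hence $N_\Omega$ is the sum of some of the $L_j$, and the semilinear action of $\Gal(\Omega/F)$ permutes the $L_j$.

Let $\sigma$ lie in the inertia group of a prime $\mathfrak{P}$ of $\Omega$. Then $x-\sigma x\in\mathfrak{P}L_\Omega$ for all $x\in L_\Omega$. If $\sigma L_j\ne L_j$, projecting onto $L_j$ gives $L_j\subseteq\mathfrak{P}L_j$, which is impossible. So $\sigma$ preserves every $L_j$. It follows that $N_\Omega$ is stable under $\Gal(\Omega/E_0)$.

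By Galois descent, the orthogonal projection $\pi$ onto $\Omega N$ is defined over $E_0$. It preserves $L_\Omega$, and hence $L_{E_0}$. So $N_0=\pi(L_{E_0})$ is an $\OO_{E_0}$-lattice with $(N_0)_E=N$. In particular, $2B$ is unimodular on $N_0$.

By \cite[92:1 and 93:18]{OM}, at each finite prime $N_0$ is isometric to $\mathbf{H}^{\perp4}$ or $\mathbf{H}^{\perp3}\perp\mathbf{A}$. Here $\mathbf{H}$ is the plane with quadratic map $XY$, and $\mathbf{A}$ is the norm form on the integers of the unramified quadratic extension. So, if $D$ is the determinant of $E_0N_0$, then $E_0(\sqrt D)/E_0$ is unramified. Since $N\in\mathcal{G}_E$, we have $\sqrt D\in E$. The maximality of $E_0$ gives $\sqrt D\in E_0$. Therefore $N_0$ is isometric to $\mathbf{H}^{\perp4}$ at every finite prime, that is, $N_0\in\mathcal{G}_{E_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n-universal}]
(i) Let $M$ be an $\OO_E$-lattice as in Lemma \ref{lem:exist}. Since $\dd_{E/F}=\OO_E$, Proposition \ref{prop:transfer} gives an $\OO_F$-lattice $L$ such that $L_E$ represents $M$. So $L$ is $n$-universal over $E$. Choose an integral ideal $\mathfrak{a}$ in the inverse of the Steinitz class of $L$, with quadratic map $x\mapsto x^2$. Then $L\perp\mathfrak{a}$ is free and $n$-universal over $E$.

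(ii) Let $L$ be $n$-universal over $E$, where $n\ge8$. Then $L_E$ represents every $\OO_E$-lattice of rank $8$. Let $E_0$ be as in Lemma \ref{lem:descent}. By that lemma, scalar extension maps the classes in $\mathcal{G}_{E_0}$ onto the classes in $\mathcal{G}_E$. Since $O(N_0)\subseteq O((N_0)_E)$, we obtain $\mass(E)\le\mass(E_0)$. Lemma \ref{lem:mass} gives $E=E_0$, so $E/F$ is unramified.
\end{proof}

\end{document}
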